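\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\gb}{{\mathfrak b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[When the ``action'' variable guarantees uniqueness]{When the ``action'' variable guarantees uniqueness in the inverse scattering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We describe all transmission coefficients $s$ for which the inverse scattering problem for Jacobi matrices of Szeg\H{o} class has a unique solution, whatever the argument of the reflection coefficient. This happens if and only if $L^1(|s|\,dm)$ contains no nonconstant Smirnov class function with real boundary values. An $L^1$ extremal problem gives the exact size of the worst ambiguity. The same criterion governs injectivity of the $SU(1,1)$ nonlinear Fourier transform, and it extends to homogeneous spectra. We also find the sharp integrability condition: $\exp(\varepsilon/|s|)\in L^1$ implies uniqueness, while $1/s\in L^p$ for all $p<\infty$ does not.
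\end{abstract}

\maketitle

\section{Jacobi matrices of Szeg\H{o} class. Actions and angles}

For the Toda lattice the modulus of the reflection coefficient, or equivalently the transmission coefficient $s$, is the ``action'' variable, and the argument of the reflection coefficient is the ``angle''. Volberg and Yuditskii \cite{VY} defined these variables on the whole Szeg\H{o} class and found that they need not determine the Jacobi matrix. Kheifets and Yuditskii \cite{KY}, using \cite{Kh}, then showed that one action can give uniqueness with one angle and non-uniqueness with another. So one has to ask for which actions the angle is a true coordinate. We answer this question completely in Theorem \ref{main}.

As far as we know, the only earlier sufficient condition in terms of $s$ alone is $1/s\in L^\infty$. See \cite[Lemma 1.6]{VY} and, for the nonlinear Fourier transform, \cite{TT,BG}. The other conditions in \cite{VY,PVY,GKPY} involve the angle or the spectral density.

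Our model is the theory of Widom domains. There the two natural Hardy spaces coincide for all characters exactly when the Direct Cauchy Theorem holds (Hayashi and Hasumi, see \cite{H,VY2}), and Yuditskii \cite{Yu} expressed this property by an $L^1$ extremal problem. In what follows the action plays the part of the domain and the angle plays the part of the character.

Let $m$ be normalized Lebesgue measure on $\TT$ and let $N^+$ be the Smirnov class in $\DD$. Recall that $N^+\cap L^p=H^p$. We call $f$ \emph{symmetric} if $f(\bar t)=\overline{f(t)}$. Put $z(t)=t+1/t$. A Jacobi matrix
$$
Je_n=p_ne_{n-1}+q_ne_n+p_{n+1}e_{n+1},\qquad p_n>0,\quad n\in\ZZ,
$$
is of \emph{Szeg\H{o} class} if its spectrum is $[-2,2]$, is purely absolutely continuous, and the $2\times2$ spectral density $W$ of the pair $e_{-1},e_0$ satisfies $\log\det W(z(t))\in L^1$. A \emph{scattering matrix} is a unitary-valued function
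$$
S(t)=\begin{bmatrix}s_-&s\\ s&s_+\end{bmatrix}(t),\qquad t\in\TT,
$$
with symmetric entries, such that $s$ is outer and $s(0)>0$.

\begin{theorem}[\cite{VY}]
To each $J$ of Szeg\H{o} class there corresponds a scattering matrix $S$, together with generalized eigenvectors $\{e^+(n,t)\}$, $\{e^-(-n-1,t)\}$ for the eigenvalue $z(t)$, such that $se^\pm(n,\cdot)\in H^2$ for $n\ge0$ and, in $L^2$,
\begin{align*}
se^\pm(n,t)&=st^n+o(1), && n\to+\infty,\\
se^\pm(n,t)&=t^n+s_\mp t^{-n-1}+o(1), && n\to-\infty.
\end{align*}
Every scattering matrix corresponds to at least one such $J$.
\end{theorem}

Throughout, $s$ is an outer function with $|s|\le1$ and $s(0)>0$, and
$$
\rho=\sqrt{1-|s|^2}.
$$
If $s$ is symmetric, $\mathcal S(s)$ denotes the set of scattering matrices with this entry $s$. Its elements are obtained by taking any symmetric $s_+$ with $|s_+|=\rho$ and putting $s_-=-\bar s_+s/\bar s$.

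\section{Uniqueness and reproducing kernels}

For symmetric $\varphi$ with $|\varphi|=\rho$, set
$$
K_\varphi(0)=\sup\{|f(0)|:\ f\in H^2,\ \langle f(t)+\bar t(\varphi f)(\bar t),f(t)\rangle\le1\}.
$$

\begin{theorem}[{\cite[Theorem 0.3]{VY}}]\label{crit}
A scattering matrix $S$ corresponds to only one Jacobi matrix of Szeg\H{o} class if and only if both numbers
$$
\delta_\pm(S):=s(0)K_{s_\pm}(0)K_{s_\mp t^{-2}}(0)
$$
are equal to $1$.
\end{theorem}

We need the underlying Hilbert spaces in real form. No symmetry is assumed for the moment. For measurable $r$ with $|r|=\rho$ put
$$
r'=-\bar r s/\bar s,\qquad D_rf=\bar f+rf,\qquad Q_r(f)=|f|^2+\Re(rf^2),
$$
and $\|f\|_r^2=\int Q_r(f)\,dm$. The real bilinear form of $Q_r$ is $\Re(fD_rg)$. Direct computation gives $r''=r$ and
\begin{gather}
2Q_r(f)=|sf|^2+|D_rf|^2,\label{id1}\\
D_{r'}(D_rf/s)=sf,\qquad Q_{r'}(D_rf/s)=Q_r(f).\label{id2}
\end{gather}
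Given $h$, put $g=D_{r'}h/s$. Then $sh=D_rg$ and $Q_r(g)=Q_{r'}(h)$, so $(\Re sfh)^2\le Q_r(f)Q_{r'}(h)$. Suppose that $f,h\in N^+$ have finite norms and that \emph{one of them is in $H^2$}. Then $sfh\in H^1$ by \eqref{id1}, and integration gives
\begin{equation}\label{pair}
s(0)\Re\big(f(0)h(0)\big)\le\|f\|_r\|h\|_{r'}.
\end{equation}

Now let $s$ and $r$ be symmetric. Let $\widehat H_r$ consist of the symmetric $f\in N^+$ with $\|f\|_r<\infty$. By \eqref{id1} this is a real Hilbert space, and $f\mapsto f(0)$ is bounded on it. Let $H_r$ be the closure in $\widehat H_r$ of the symmetric $H^2$ functions. We write $k_r,\hat k_r$ for the reproducing kernels of $H_r,\widehat H_r$ at the origin, and $\kappa(r),\hat\kappa(r)$ for their norms.

Every $f\in H^2$ is $f_1+if_2$ with $f_1,f_2$ symmetric, and the quadratic form defining $K_\varphi(0)$ equals $\|f_1\|^2_{t\varphi}+\|f_2\|^2_{t\varphi}$. Thus $K_\varphi(0)=\kappa(t\varphi)$. Since $(ts_\pm)'=\bar ts_\mp$, we get
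\begin{equation}\label{delta}
\delta_\pm(S)=\delta(ts_\pm),\qquad\text{where}\quad \delta(r):=s(0)\kappa(r)\kappa(r').
\end{equation}
The next lemma is a form of the duality in \cite{VY,PVY}.

\begin{lemma}\label{dual}
The functions $D_rk_r$ and $D_r\hat k_r$ belong to $H^2$ and equal $1$ at the origin. Moreover,
\begin{equation}\label{hat}
\delta(r)=\frac{\kappa(r)}{\hat\kappa(r)}=\frac1{s(0)\hat\kappa(r)\hat\kappa(r')}\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be either kernel. The function $D_rk$ is symmetric and belongs to $L^2$. For $n\ge0$ the integral $\int t^nD_rk\,dm$ is the scalar product of $t^n$ and $k$. It equals $1$ for $n=0$ and $0$ for $n>0$, which is the first claim.

By \eqref{pair}, $s(0)\kappa(r)\hat\kappa(r')\le1$. Equality holds, because $h=D_rk_r/s$ lies in $\widehat H_{r'}$, has norm $\kappa(r)$, and $h(0)=1/s(0)$. In the same way $s(0)\kappa(r')\hat\kappa(r)=1$. These two equalities give \eqref{hat}.
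\end{proof}

\section{The result}

If $1/s$ is bounded, then $\widehat H_r=H_r$ by \eqref{id1}, and every angle gives uniqueness. In general the obstruction is the failure of \eqref{pair} when neither function is in $H^2$. To measure it, define at each point of $\TT$
$$
|w|_s=\Big\{(\Re w)^2+|s|^{-2}\big(|\Im w|-\rho|w|\big)_+^2\Big\}^{1/2},\qquad w\in\CC,
$$
and consider the extremal problem
$$
\Lambda(s)=\inf\Big\{\int_\TT|F|_s\,dm:\ F\in N^+\text{ symmetric},\ F(0)=1\Big\}.
$$
A \emph{real Smirnov function} is a function in $N^+$ whose boundary values are real almost everywhere (see \cite{GMR}). An example is $i(1+t)/(1-t)$.

\begin{theorem}\label{main}
For symmetric $s$ the following are equivalent.
\begin{itemize}
\item[(i)] Every $S\in\mathcal S(s)$ determines a Jacobi matrix of Szeg\H{o} class uniquely.
\item[(ii)] Every real Smirnov function $g$ with $\int|g||s|\,dm<\infty$ is constant.
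\item[(iii)] The Cauchy formula $\Re F(0)=\int\Re F\,dm$ holds for all $F\in N^+$ such that $\Re F\in L^1$ and $sF\in L^1$.
\item[(iv)] $\Lambda(s)=1$.
\end{itemize}
Whether or not these conditions hold,
\begin{equation}\label{exact}
\inf_{S\in\mathcal S(s)}\ s(0)K_{s_\pm}(0)K_{s_\mp t^{-2}}(0)=\Lambda(s).
\end{equation}
\end{theorem}

Condition (ii) makes sense for non-symmetric $s$ too. It fails if and only if there is a function $F$ with
\begin{equation}\label{bad}
F\in N^+,\qquad \Re F=0\ \text{ a.e. on }\TT,\qquad sF\in L^1,\qquad F(0)=1.
\end{equation}
Indeed, given $F$, take $g=iF$. Conversely, let $g$ violate (ii). If $g(0)$ is not real, take $F=(g-\Re g(0))/(i\Im g(0))$. Otherwise write $g-g(0)=ct^n+\cdots$ with $c\ne0$, and take $F=(g-g(0))(t^{-n}/c-t^n/\bar c)$.

The theorem follows from two lemmas. The first constructs an angle adapted to a given function. The second produces a solution of \eqref{bad} from a bad angle.

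\begin{lemma}\label{factor}
Let $s$ be symmetric or not.
\begin{itemize}
\item[(a)] If $|r|=\rho$, then $|sfh|_s^2\le Q_r(f)Q_{r'}(h)$ pointwise. Also,
\begin{equation}\label{size}
\tfrac12|s||w|\le|w|_s\le\{(\Re w)^2+|s|^2(\Im w)^2\}^{1/2}.
\end{equation}
\item[(b)] For every nonzero $F\in N^+$ there exist $r$ with $|r|=\rho$ and $f,h\in N^+$ such that
$$
F=sfh,\qquad Q_r(f)=Q_{r'}(h)=|F|_s\quad\text{a.e.}
$$
If $s$ and $F$ are symmetric, then $r,f,h$ can be taken symmetric.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $w=sfh=|w|e^{i\theta}\ne0$. Choose a real $\psi$ with $rf^2=i\rho|f|^2e^{i(\theta+\psi)}$. By the definition of $r'$ we have $r'h^2=i\rho|h|^2e^{i(\theta-\psi)}$. Therefore
\begin{equation}\label{prod}
\begin{split}
Q_r(f)Q_{r'}(h)&=\frac{|w|^2}{|s|^2}\big(1-\rho\sin(\theta+\psi)\big)\big(1-\rho\sin(\theta-\psi)\big)\\
&=(\Re w)^2+|s|^{-2}\big(\Im w-\rho|w|\cos\psi\big)^2.
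\end{split}
\end{equation}
The minimum of the last expression over $\psi$ is $|w|_s^2$, which proves the first claim. By \eqref{id1} the product is at least $|sw|^2/4$ for every $\psi$. This gives the lower bound in \eqref{size}. The upper bound follows from $|\Im w|-\rho|w|\le(1-\rho)|\Im w|\le|s|^2|\Im w|$.

(b) Write $F=|F|e^{i\theta}$. Choose $\psi\in[0,\pi]$ so that $\rho\cos\psi$ is the point of $[-\rho,\rho]$ nearest to $\sin\theta$, with $\psi=\pi/2$ where $\rho=0$. Put $\eta=ie^{i(\theta+\psi)}$. Let $f$ be the outer function with
$$
|f|^2=\frac{|F|_s}{1+\rho\Re\eta},\qquad f(0)>0.
$$
It exists because $|sF|/2\le|F|_s\le|F|$ and $|s|^2/2\le1+\rho\Re\eta\le2$. Now set
$$
h=\frac F{sf}\in N^+,\qquad r=\rho\,\eta\,\frac{\bar f}f.
$$
Then $Q_r(f)=|F|_s$. Our $\psi$ minimizes \eqref{prod}, so $Q_{r'}(h)=|F|_s$ as well.

In the symmetric case the substitution $t\mapsto\bar t$ changes $\theta$ into $-\theta$ and $\psi$ into $\pi-\psi$. Hence $\eta$ is symmetric, and so are $f$, $h$ and $r$.
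\end{proof}

\begin{lemma}\label{wronsk}
Let $s,r$ be symmetric and $\delta(r)<1$. Then \eqref{bad} has a symmetric solution.
\end{lemma}

\begin{proof}
Consider the Wronskian of the two kernels,
$$
F=\hat k_r\,D_rk_r-k_r\,D_r\hat k_r=\hat k_r\overline{k_r}-k_r\overline{\hat k_r}.
$$
The second expression is purely imaginary. The first one, by Lemma \ref{dual} and \eqref{id1}, shows that $F\in N^+$, that $sF\in H^1$, and that
$$
F(0)=\hat k_r(0)-k_r(0)=\hat\kappa(r)^2-\kappa(r)^2>0.
$$
It remains to divide by $F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in\widehat H_r$ and $h\in\widehat H_{r'}$, Lemma \ref{factor}(a) gives
$$
\Lambda(s)\,s(0)|f(0)h(0)|\le\int|sfh|_s\,dm\le\|f\|_r\|h\|_{r'}.
$$
By \eqref{hat}, $\Lambda(s)\le\delta(r)$ for every symmetric $r$.

Conversely, let $F\in N^+$ be symmetric, with $F(0)=1$ and $|F|_s\in L^1$. Take $r,f,h$ from Lemma \ref{factor}(b). Then
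$$
1=s(0)f(0)h(0)\le s(0)\hat\kappa(r)\hat\kappa(r')\|f\|_r\|h\|_{r'}=\frac1{\delta(r)}\int|F|_s\,dm.
$$
Thus $\inf_r\delta(r)=\Lambda(s)$. As $S$ runs over $\mathcal S(s)$, each of $ts_+$ and $ts_-$ runs over all symmetric $r$ of modulus $\rho$. So \eqref{delta} gives \eqref{exact}. Since $\delta\le1$, Theorem \ref{crit} shows that (i) and (iv) are equivalent.

Lemma \ref{wronsk} shows that (ii) implies (i). A solution of \eqref{bad} violates (iii), so (iii) implies (ii).

Finally, let $F$ violate (iii). We average $F(t)$ with $\overline{F(\bar t)}$, subtract a real constant and multiply by a real constant. After this $F$ is symmetric, $F(0)=1$ and $\int\Re F\,dm=0$. By \eqref{size}, as $\varepsilon\downarrow0$,
\begin{equation}\label{small}
\int|1+\varepsilon F|_s\,dm\le\int\big\{(1+\varepsilon\Re F)^2+\varepsilon^2|s|^2(\Im F)^2\big\}^{1/2}dm=1+o(\varepsilon).
\end{equation}
Here the difference quotients of the second integrand tend to $\Re F$ and are dominated by $|\Re F|+|sF|$. Hence $(1+\varepsilon)\Lambda(s)\le1+o(\varepsilon)$, and $\Lambda(s)<1$. So (iv) implies (iii).
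\end{proof}

\section{Conditions on the size of the transmission coefficient}

In this section we test condition (ii). Symmetry of $s$ is not needed.

\begin{theorem}\label{logint}
Let $\Psi(y)=\int\log^+(y/|s|)\,dm$. If
$$
\int_0^1\log\Psi(y)\,dy=-\infty,
$$
then {\rm(ii)} holds.
\end{theorem}

\begin{proof}
Suppose that $F$ satisfies \eqref{bad}. We begin with a logarithmic determinant estimate in the manner of \cite{MOS,So}. The Green function of $\bar\CC\setminus[-i,i]$ with pole at infinity is
$$
G(w)=\log2+\frac1\pi\int_{-1}^1\frac{\log|w-iv|}{\sqrt{1-v^2}}\,dv.
$$
We have $G(x)=\operatorname{arcsinh}x\ge x/2$ for $0\le x\le1$, and $G(ix)\le\log^+(2|x|)$ for real $x$. Apply Jensen's inequality to $F/\lambda-iv\in N^+$ and integrate in $v$. For $\lambda\ge1$ this gives
$$
\frac1{2\lambda}\le G(1/\lambda)\le\int G(F/\lambda)\,dm\le\int\log^+\frac{2|F|}\lambda\,dm.
$$
Put $\phi_y=\min(1,|s|^2/y^2)$. Then $\int\log(1/\phi_y)\,dm=2\Psi(y)$, and therefore
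$$
\frac1{4\lambda}\le\int\log^+\frac{2|F|\phi_y}\lambda\,dm\qquad\text{for}\quad1\le\lambda\le\frac1{8\Psi(y)}.
$$
Integrate in $\lambda$, using $\int_0^\infty\log^+(x/\lambda)\,d\lambda=x$. Then integrate in $y$, using $\int_0^\infty\phi_y\,dy=2|s|$. We obtain
$$
\int_0^1\log^+\frac1{8\Psi(y)}\,dy\le16\int|sF|\,dm<\infty,
$$
contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{orlicz}
Let $\omega:[1,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(e^x)$ convex. The condition $\exp\omega(1/|s|)\in L^1$ guarantees uniqueness for all scattering matrices satisfying it if and only if
$$
\int_1^\infty\frac{\omega(u)}{u^2}\,du=\infty.
$$
\end{corollary}

\begin{proof}
Suppose that the integral diverges. Then the slope of $\omega(e^x)$ is eventually at least $1$. So, for small $y$ and $|s|<y$,
$$
\log(y/|s|)\le y/|s|\le\exp\{\omega(1/|s|)-\omega(1/y)\}.
$$
Thus $\Psi(y)\le Ce^{-\omega(1/y)}$, and Theorem \ref{logint} applies.

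Suppose that it converges. Put $\varepsilon_0=1$ and $\varepsilon_k=2^{-k}e^{-\omega(2^k)}$ for $k\ge1$. Let $|s(e^{i\theta})|=2^{-k}$ for $\varepsilon_{k+1}<|\theta|/\pi\le\varepsilon_k$. Then $\log|s|$ and $\exp\omega(1/|s|)$ are integrable, and
$$
\int\frac{|s(t)|}{|1-t|}\,dm\le C\sum_{k\ge0}2^{-k}\log\frac1{\varepsilon_{k+1}}<\infty.
$$
So $F=(1+t)/(1-t)$ satisfies \eqref{bad}.
\end{proof}

The two assertions in the abstract are the cases $\omega(u)=\varepsilon u$ and $\omega(u)=\sqrt u$. For Muckenhoupt weights there is a complete real-variable answer. Let $M$ be the Hardy--Littlewood maximal operator.

\begin{theorem}\label{ainf}
Let $|s|\in A_\infty$. Then {\rm(ii)} fails if and only if there is a nonzero positive singular measure $\sigma$ on $\TT$ with $\int(M\sigma)|s|\,dm<\infty$.
\end{theorem}

\begin{proof}
Let $\sigma$ be such a measure, of mass one, and put $F(\zeta)=\int\frac{t+\zeta}{t-\zeta}\,d\sigma(t)$. Then $F\in N^+$, $F(0)=1$, and $\Re F=0$ a.e. The Coifman--Fefferman inequality \cite{CF} states that $\int|\tilde v||s|\,dm\le C\int(Mv)|s|\,dm$, where $\tilde v$ is the conjugate function. Apply it to $v(t)=\Re F(\tau t)$, for which $Mv\le CM\sigma$, and let $\tau\uparrow1$. Fatou's lemma gives \eqref{bad}.

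Conversely, let $F$ satisfy \eqref{bad}. Choose $p>1$ with $|s|\in A_p$. By Muckenhoupt's theorem, $\mathcal Mv=(M|v|^{1/p})^p$ is bounded on $L^1(|s|\,dm)$. Since $|F|^{1/p}\in L^p(|s|\,dm)\subset L^1$ and $F\in N^+$, the function $|F|^{1/p}$ is majorized in $\DD$ by its Poisson integral. Put
$$
u_n(t)=\sup\{|\Re F(\zeta)|:\ \zeta\in\DD,\ |\zeta-t|\le20(1-|\zeta|),\ 1-|\zeta|\le2^{-n}\}.
$$
Then $u_n\le C\mathcal MF$ and $u_n\downarrow0$ a.e. Hence $\mathcal Mu_n\downarrow0$ in $L^1(|s|\,dm)$ and almost everywhere.

For a dyadic arc $I$ with $m(I)=2^{-n}$, $n\ge3$, let
$$
\beta(I)=\inf\{u_n(a)+u_n(b)\},
$$
where $a$ and $b$ are interior points of the left and right dyadic neighbors of $I$. We claim that every finite partition of $\TT$ into such arcs satisfies
\begin{equation}\label{cut}
\sum\beta(I)m(I)\ge c_0>0.
\end{equation}
To see this, choose $a,b$ for each $I$ and form the box
$$
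\{\zeta\in\DD:\ 1-|\zeta|\le2^{-n},\ \zeta/|\zeta|\in[a,b]\}.
$$
On its boundary in $\DD$ we have $|\Re F|\le u_n(a)+u_n(b)$, and the harmonic measure of the arc $[a,b]$ is at least an absolute constant. The complement of all the boxes is relatively compact in $\DD$ and contains $0$. The maximum principle on this set gives $1=\Re F(0)\le C\sum(u_n(a)+u_n(b))m(I)$, which proves \eqref{cut}.

By \eqref{cut} and Frostman's construction (the max-flow min-cut theorem), the boundary of the dyadic tree carries a measure of mass at least $c_0$ that gives each $I$ mass at most $\beta(I)m(I)$. Let $\sigma$ be its image on $\TT$. An arc $L\ni t$ with $2^{-n-1}<m(L)\le2^{-n}$, $n\ge3$, meets at most three closed dyadic arcs $I$ of measure $2^{-n}$. For each of them $\beta(I)\le C\mathcal Mu_n(t)$, since an infimum does not exceed an average. Thus
$$
\sigma(L)/m(L)\le C\mathcal Mu_n(t).
$$
So the derivative of $\sigma$ vanishes a.e., that is, $\sigma$ is singular. Also $M\sigma\le C\mathcal Mu_3+8\sigma(\TT)\in L^1(|s|\,dm)$.
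\end{proof}

Recall that $M\sigma$ is not integrable on any open arc charged by a singular $\sigma$. Suppose that $|s|\in A_\infty$ is locally bounded below outside a finite set $\{t_j\}$. Then (ii) holds exactly when
$$
\int\frac{|s(t)|}{|t-t_j|}\,dm=\infty\quad\text{for every }j.
$$

The hypothesis $|s|\in A_\infty$ cannot be dropped. Let $|s|=1$ where $z(t)>0$, and $|s|=\exp(-|z(t)|^{-1/2})$ where $z(t)<0$. A measure as in Theorem \ref{ainf} would be supported by $\{\pm i\}$. This is impossible, since $|s|=1$ on one side of each of these points. On the other hand, $g=\cos\sqrt{1/z}$ is real on $\TT$ and satisfies $|sg|\le1$ there. It belongs to $N^+$ because $\log|g|\le|1/z|^{1/2}$ and $1/z\in H^{1/2}$. So (ii) fails.

\section{The nonlinear Fourier transform}

We use the following facts from \cite{TT}. The nonlinear Fourier transform of $x\in l^2(\ZZ)$, $|x_n|<1$, is the ordered product
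$$
T=\begin{bmatrix}a&b\\ \bar b&\bar a\end{bmatrix}=\prod_{n\in\ZZ}\frac1{\sqrt{1-|x_n|^2}}\begin{bmatrix}1&x_nt^n\\ \bar x_nt^{-n}&1\end{bmatrix}.
$$
Its range consists of all $T$ of this form with $\det T=1$ and with $\bar a$ outer and positive at $0$. Sequences supported on $n\ge0$ correspond bijectively to the matrices $T_+$ in the range with $b_+\in N^+$. Sequences supported on $n<0$ correspond bijectively to those $T_-$ with $\bar b_-\in tN^+$. Thus the preimages of $T$ correspond to the factorizations $T=T_-T_+$.

\begin{theorem}\label{nlft}
Fix $a$ and put $s=1/\bar a$. The nonlinear Fourier transform is injective on the set of sequences with this $a$ if and only if $s$ satisfies {\rm(ii)}. In that case it is a homeomorphism of this set, with the $l^2$ topology, onto $\{b:|b|^2=|a|^2-1\}$, with convergence in measure.
\end{theorem}

So all the tests of Section 4 apply here too.

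\begin{proof}
Put $r=-\bar b/\bar a$. For a factorization put $A=\bar a_+$, $B=b_+$, $U=s\bar a_-$, $V=-s\bar b_-$. Writing out $T_-=TT_+^{-1}$, we see that factorizations are the same as quadruples in $N^+$ such that $A,U$ are outer and positive at $0$, $V(0)=0$, and
\begin{equation}\label{RH}
U=\bar A+rB,\qquad V=\bar B+rA,\qquad AU-BV=1.
\end{equation}
On $\TT$ we then have $|A|^2-|B|^2=1$ and $|U|^2-|V|^2=|s|^2$. So $u=B/A$ and $v=V/U$ are analytic and bounded by $1$, with $v(0)=0$ and $AU=1/(1-uv)$. It follows that
$$
|U|^2=\frac{1-|u|^2}{|1-uv|^2},\qquad|sA|^2=\frac{1-|v|^2}{|1-uv|^2}.
$$
Both are at most $\Re\frac{1+uv}{1-uv}$, whose integral is at most $1$. Hence (compare \cite{TT})
\begin{equation}\label{ball}
sA,\ sB,\ U,\ V\ \text{ lie in the unit ball of }H^2.
\end{equation}

\emph{Sufficiency.} Take a second factorization, marked by the index $1$. Let $(X,Y)$ be the first row of $T_+T_{1,+}^{-1}$. By \eqref{RH},
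\begin{align*}
X&=UA_1-BV_1,&\bar X&=AU_1-VB_1,\\
Y&=BU_1-UB_1,&\bar Y&=VA_1-AV_1.
\end{align*}
By \eqref{ball}, the real and imaginary parts of $X$ and $Y$ are real Smirnov functions in $L^1(|s|\,dm)$. Under (ii) they are constant. Evaluation at $0$ gives $Y=0$ and $X>0$. Since $|X|^2-|Y|^2=1$, the two factorizations coincide.

\emph{Passage to a limit.} Let $r_j\to r$ and $s_j\to s$ in measure, and take any quadruples for $(r_j,s_j)$. Along a subsequence the four functions in \eqref{ball} converge weakly in $H^2$. So the quadruples converge locally uniformly in $\DD$ to functions $A,B,U,V\in N^+$. The first two equations in \eqref{RH}, multiplied by $|s_j|^2$, pass to the weak limit. The third passes to the limit in $\DD$, as do $|B_j|\le|A_j|$, $|V_j|\le|U_j|$ and $V_j(0)=0$. Thus $A(0),U(0)>0$, and $AU=1/(1-uv)$ is outer. Hence $A$ and $U$ are outer, and the limit is a quadruple for $(r,s)$. If that quadruple is unique, the whole sequence converges to it.

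\emph{Necessity.} Let $F$ satisfy \eqref{bad}. Apply Lemma \ref{factor}(b) to $1+\varepsilon F$. By \eqref{small}, for small $\varepsilon$ we get $r$ and $f,h\in N^+$ with
\begin{equation}\label{viol}
s(0)f(0)h(0)>\|f\|_r\|h\|_{r'}.
\end{equation}
Suppose that this $r$ has only one quadruple. Since $|B(0)|<A(0)$, there is $c\in\CC$ such that $k=cA+\bar cB$ satisfies $k(0)=f(0)$. Note that $D_rk=cV+\bar cU$. Put $\nu=\Re(k(0)\bar cU(0))$.

For $0<\tau<1$ let $s_\tau$ be outer, with $|s_\tau|^2=1-\tau^2\rho^2$ and $s_\tau(0)>0$. Consider the two choices
$$
r_\tau=\tau r\qquad\text{and}\qquad r_\tau=-\tau\,\overline{r'}\,s_\tau/\bar s_\tau.
$$
In both cases $(r_\tau,s_\tau)\to(r,s)$ in measure as $\tau\uparrow1$. Define $k_\tau$ and $\nu_\tau$ from a quadruple for $(r_\tau,s_\tau)$, with the same $c$. Since $1/s_\tau$ is bounded, $k_\tau$ and $h_\tau=D_{r_\tau}k_\tau/s_\tau$ belong to $H^2$. Therefore
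$$
\|k_\tau\|^2_{r_\tau}=\Re\int k_\tau D_{r_\tau}k_\tau\,dm=\nu_\tau\to\nu.
$$
Also $k_\tau(0)\to f(0)$ and $h_\tau(0)\to\bar cU(0)/s(0)$.

For the first choice, $Q_{\tau r}\ge\tau Q_r$ gives $\|k_\tau\|_r^2\le\nu_\tau/\tau$. Apply \eqref{pair} to $k_\tau$ and $h$. In the limit,
$$
s(0)f(0)h(0)\le\sqrt\nu\,\|h\|_{r'}.
$$
For the second choice, \eqref{id2} gives $\|h_\tau\|^2_{\tau r'}=\nu_\tau$, so $\|h_\tau\|_{r'}^2\le\nu_\tau/\tau$. Apply \eqref{pair} to $f$ and $h_\tau$. In the limit $\nu\le\sqrt\nu\,\|f\|_r$. These two inequalities contradict \eqref{viol}.

\emph{Continuity.} By \cite{BG}, the map $x\mapsto b/a$ is continuous and closed when its range carries the metric $d$ given by
$$
d(r_1,r_2)^2=-\int\log\Big(1-\Big|\frac{r_1-r_2}{1-\bar r_1r_2}\Big|^2\Big)dm.
$$
For $|r_1|=|r_2|=\rho$ the expression under the logarithm is at least $|s|^4/4$. So for fixed $a$, convergence in this metric is convergence in measure. This proves the last assertion.
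\end{proof}

\section{Homogeneous spectrum}

The scattering theory of \cite{VY} also covers almost periodic backgrounds. Let the spectrum be a compact homogeneous set $E$, which means that $|E\cap(x-\varepsilon,x+\varepsilon)|\ge c\varepsilon$ for $x\in E$ and $0<\varepsilon<1$. We recall the facts we need from \cite{VY}.

Let $\bar\CC\setminus E\simeq\DD/\Gamma$, where $\Gamma\subset SU(1,1)$ and the covering map is symmetric and sends $0$ to $\infty$. Let $\EE\subset\TT$ be a symmetric fundamental set. Let $\gb$ be the Blaschke product over the orbit of $0$, with $\gb'(0)>0$, and let $\mu$ be its character. A \emph{form} of weight $j$ and character $\alpha$ is a function $f\in N^+$ such that
$$
f(\gamma(\zeta))(\gamma_{21}\zeta+\gamma_{22})^{-j}=\alpha(\gamma)f(\zeta),\qquad\gamma\in\Gamma.
$$
Those in $L^p(\EE)$ make up the space $A^p_j(\alpha)$, which is spanned by its symmetric elements. One has
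\begin{gather}
\int_\EE\frac{t\Phi}{\gb}\,dm=\frac{\Phi(0)}{\gb'(0)},\qquad\Phi\in A^1_2(\mu),\label{DCT}\\
L^2(\EE)=\overline{tA^2_1(\alpha^{-1})}\oplus A^2_1(\alpha).\label{orth}
\end{gather}
The scattering data are a character $\alpha_+$ and a scattering matrix with $s_+\circ\gamma=\alpha_+^{-2}(\gamma)s_+$. The character of $s$ is written as $\alpha_+^{-1}\alpha_-^{-1}$. Define $K^\alpha_\varphi(0)$ as in Section 2, with $A^2_1(\alpha)$ and $\EE$ in place of $H^2$ and $\TT$. The data determine the Jacobi matrix of Szeg\H{o} class on $E$ uniquely if and only if both numbers
$$
\delta_\pm=s(0)K^{\alpha_\pm}_{s_\pm}(0)K^{\alpha_\mp\mu}_{s_\mp\gb^{-2}}(0)/\gb'(0)
$$
equal $1$. Let $\mathcal F$ be the set of functions $t\Phi/\gb$, where $\Phi$ is a symmetric form of weight $2$ and character $\mu$.

\begin{theorem}
All scattering data with a given $s$ determine their Jacobi matrices uniquely if and only if no $F\in\mathcal F$ satisfies $\Re F=0$ a.e., $sF\in L^1(\EE)$ and $F(0)=1$. The infimum of $\delta_\pm$ over these data equals
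$$
\inf\Big\{\int_\EE|F|_s\,dm:\ F\in\mathcal F,\ F(0)=1\Big\}.
$$
\end{theorem}

\begin{proof}
In Sections 2 and 3 replace $s$ by $ts/\gb$, which has the same modulus on $\TT$, and integrate over $\EE$. The pointwise identities are unchanged, and now $(ts_+)'=ts_-\gb^{-2}$. For $r=ts_+$, build $\widehat H_r$ and $\widehat H_{r'}$ from forms of weight $1$ with characters $\alpha_+$ and $\alpha_-\mu$. Let $H_r,H_{r'}$ be the closures of the symmetric parts of the corresponding spaces $A^2_1$. Analyticity was used in four places, which we now check.

First, inequality \eqref{pair}, with one function in $A^2_1$, follows from \eqref{DCT} for $\Phi=sfh$.

Second, let $k$ be either kernel in Lemma \ref{dual}. Then $\int_\EE\gb g\,D_rk\,dm=0$ for $g\in A^2_1(\alpha_+\mu^{-1})$. By \eqref{orth}, $D_rk=tX/\gb$ with $X\in A_1^2(\alpha_+^{-1}\mu)$. By \eqref{DCT} and the reproducing property, $(D_rk)(0)=1$. Thus $X/s\in\widehat H_{r'}$, and \eqref{hat} follows as before. The same representation shows that the Wronskian of Lemma \ref{wronsk} belongs to $\mathcal F$ and has the required properties.

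Third, consider Lemma \ref{factor}(b) for $F=t\Phi/\gb\in\mathcal F$. The density $F\,dm$ is $\Gamma$-invariant. So $\eta$ is automorphic and $|f|^2dm$ is invariant. Being outer, $f$ is a form of weight $1$ with some character, which we take as $\alpha_+$. Then $s_+=\bar tr$ has character $\alpha_+^{-2}$, and $h=\Phi/(sf)$ is a form of weight $1$ and character $\alpha_-\mu$. The proof of \eqref{exact} now gives the formula for the infimum.

Fourth, in \eqref{small} replace the constant $1$ by $F_0=|k|^2/k(0)$, where $k$ is the reproducing kernel at $0$ of any $A^2_1(\alpha)$. The second step with $r=0$ shows that $F_0\in\mathcal F$ and $F_0(0)=1$. Also $F_0>0$ a.e. and $\int_\EE F_0\,dm=1$. If $F$ is as in the statement, then
$$
\int_\EE|F_0+\varepsilon F|_s\,dm\le\int_\EE\big(F_0^2+\varepsilon^2|sF|^2\big)^{1/2}dm=1+o(\varepsilon),
$$
while $(F_0+\varepsilon F)(0)=1+\varepsilon$. So the infimum is less than $1$, and uniqueness fails for some data.
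\end{proof}

\end{document}
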